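\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Dependent powers beyond the Wronskian bound]{Dependent powers of binary quadratic forms beyond the Wronskian bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many pairwise non-proportional complex binary quadratic forms are needed before their $d$-th powers can be linearly dependent? Reznick showed that $\lfloor d/2\rfloor+2$ suffice for $d\ge4$. The known lower bounds come from Wronskians and have order $\sqrt d$. We show that, for all $d$ outside a set of density zero, at least a constant times $d^{(\sqrt5-1)/2}=d^{0.618\dots}$ forms are needed. The proof is $p$-adic, for a prime $p$ a little larger than $d$.
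\end{abstract}

\maketitle

\section{Introduction}

Following Reznick \cite{Re}, call a set of non-zero complex binary forms {\it honest} if no two of its members are proportional. Let $\Phi_k(d)$ be the least size of an honest set of forms of degree $k$ whose $d$-th powers are linearly dependent. A Vandermonde determinant gives $\Phi_1(d)=d+2$. For quadratic forms, the Main Theorem of \cite{Re} gives
\begin{equation}\label{E:rez}
1+\sqrt{d+1}<\Phi_2(d)\le\lfloor d/2\rfloor+2\qquad(d\ge4),
\end{equation}
together with the exact values for $d\le7$ and the bound $\Phi_2(14)\le6$. The conjecture which closes \cite{Re} predicts, in particular, that $\Phi_2(d)=d/2+O(1)$.

The lower bound in \eqref{E:rez} is due to Hayman. It belongs to a family of estimates proved with Wronskians; see \cite{NS} and the survey \cite{GH}. The best of these for our problem follows from Salberger's theorem on curves in Fermat hypersurfaces (\cite{Sa}; see also \cite[\S4]{Ma}). Applied to a conic, it shows that $r=\Phi_2(d)$ satisfies
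\begin{equation}\label{E:sal}
2d\le(r-2)(r+1).
\end{equation}
Equality holds in \eqref{E:sal} for the octahedral, cubical and icosahedral identities in \cite{Re}, where $d=2,5,14$. For large $d$ it gives only $r>\sqrt{2d}$. The same square root occurs in the lower bounds for sums of powers of low degree polynomials in \cite{KKPS}. Linear bounds are known for real powers of polynomials of degree one with varying exponents \cite{GK}. We know of no earlier result showing that $\Phi_2(d)/\sqrt d$ is unbounded.

Our purpose is to improve the exponent. Throughout, $\phi=\frac{1+\sqrt5}2$, so that $1/\phi=\phi-1=0.618\dots$ and $1/\phi^2=2-\phi=0.381\dots$.

\begin{theorem}[Main Theorem]\label{MT}
\
\begin{enumerate}
\item Let $d,e,r$ be positive integers. If $d+e$ has a prime factor
\[
p\ge10^6\max\bigl(re,\ r^2e^{-1/\phi}\bigr),
\]
then $\Phi_2(d)>r$.
\item If $\theta\ge2-\phi$ and there is a prime in $[d+d^\theta,\,d+3d^\theta]$, then $\Phi_2(d)>10^{-7}d^{1-\theta}$.
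\item There is an $\eta>0$ such that
\[
\Phi_2(d)>10^{-7}\,d^{(\sqrt5-1)/2}
\]
for all but $O(N^{1-\eta})$ of the integers $d\le N$.
\end{enumerate}
\end{theorem}

The theorem is unconditional. The forms may have arbitrary complex coefficients, and may have repeated or common factors. The result still falls short of Reznick's conjecture in two ways: the exponent is less than 1, and a sparse set of $d$ is excluded. We have not tried to optimize the constants, so the gain over \eqref{E:sal} is an asymptotic one.

The paper is arranged as follows. In section two, we deduce (2) and (3) from (1) and prove three elementary lemmas. In section three, we explain the strategy, sort the roots of the forms into $p$-adic clusters, and attach rational functions to each cluster. Section four bounds the poles of these functions by two inductions and proves (1). Section five discusses the sources of the method, an application, and the questions which remain.

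\section{Some proofs, and three lemmas}

\begin{proof}[Proof of Theorem \ref{MT}(2), (3), assuming (1)]
For (2), let $p$ be the given prime, $e=p-d$ and $r=\lfloor10^{-7}d^{1-\theta}\rfloor$; we may assume $r\ge1$. Then $re\le10^{-6}d$. Since $2+1/\phi=\phi^2$ and $\theta\phi^2\ge1$, we also have
\[
r^2e^{-1/\phi}\le10^{-14}d^{2-\theta\phi^2}\le10^{-14}d.
\]
Thus (1) gives $\Phi_2(d)\ge r+1$.

For (3), we use the following fact. For fixed $\theta>1/6$ there is an $\eta>0$ such that the set of real $x\le N$ for which $(x,x+x^\theta]$ contains no prime has measure $O(N^{1-\eta})$. (See \cite[Thm.~2(i), Cor.~1(i)]{BP}, and \cite[\S1]{GT} for a recent account.) Take $\theta=2-\phi$. If $d$ is large and the hypothesis of (2) fails, then the whole interval $[d+d^\theta,d+d^\theta+1)$ consists of such $x$. These intervals are disjoint for different $d$, and (3) follows.
\end{proof}

For $s\ge0$, put
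\[
\be(s)=10^5s^\phi.
\]
This function is superadditive, with room to spare.

\begin{lemma}\label{L:conv}
Suppose $0\le s_i\le s_0$ for $1\le i\le m$, and let $u=s_1+\dots+s_m$. Then
\[
\be(s_0)+2\sum_{i=1}^m\be(s_i)+1000u^\phi\le\be(s_0+u).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $s_0=1$, and the claim becomes $1+2\sum_{i\ge1} s_i^\phi+u^\phi/100\le(1+u)^\phi$. Note that $2^\phi>3.06$. If $u\le1$, then $\sum_{i\ge1} s_i^\phi\le u^\phi$, and convexity gives
\[
(1+u)^\phi-1\ge(2u)^\phi-u^\phi\ge2.06u^\phi.
\]
If $u\ge1$, then $\sum_{i\ge1} s_i^\phi\le u$. The ratio $(1+u)^\phi/(1+2u)$ increases for $u\ge1$, so $1+2u\le\frac3{3.06}(1+u)^\phi\le0.99(1+u)^\phi$.
\end{proof}

For the rest of this section, $\ka$ is an algebraically closed field of characteristic $p$. The {\it degree} of a non-zero element of $\ka(t)$ is that of its numerator minus that of its denominator, and $\deg0=-\infty$. We write $O(t^n)$ for a function of degree at most $n$. A non-zero function whose finite poles have total order at most $P$ has degree at least $-P$.

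\begin{lemma}\label{L:gap}
Let $\ga_1,\dots,\ga_m\in\ka$ be distinct and non-zero. Let $h,b_1,\dots,b_m$ be non-negative integers, let $b=\max b_i$, and let $m'$ be the number of $i$ with $b_i>h$. For integers $\nu$ with $b\le\nu<p-\max(b,h)$, put
\[
U(\nu)=\sum_{i=1}^m\ga_i^\nu\sum_{|l|\le b_i}\frac{c_{i,l}}{(\nu+l)!},
\]
where the $c_{i,l}\in\ka$ are not all zero. Then $U$ cannot vanish at
\[
\Gamma=2\sum_{i=1}^m b_i+m(h+m'+1)
\]
consecutive integers of this range.
\end{lemma}

\begin{proof}
Discard any $i$ for which all $c_{i,l}$ vanish; this only decreases $\Gamma$. We have
\[
(\nu+h)!\,U(\nu)=\sum_i\ga_i^\nu Q_i(\nu),\qquad Q_i(z)=\sum_{|l|\le b_i}c_{i,l}\frac{(z+h)!}{(z+l)!}.
\]
Here $(z+h)!/(z+l)!$ is a rational function of degree $h-l$, so $Q_i\ne0$ and $\deg Q_i\le h+b_i$. If $b_i\le h$, then $Q_i$ is a polynomial. Otherwise its denominator divides $(z+h+1)\cdots(z+b_i)$.

Consider
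\[
\Delta(z)=\det\bigl[\ga_i^kQ_i(z+k)\bigr]_{1\le i\le m,\ 0\le k<m}.
\]
Its leading coefficient at infinity is a non-zero multiple of the Vandermonde determinant of the $\ga_i$. Hence $\Delta\ne0$, and $\deg\Delta\le mh+\sum b_i$. For each $i$ with $b_i>h$, multiply row $i$ by $(z+h+1)\cdots(z+b_i+m-1)$. This turns $\Delta$ into a non-zero polynomial of degree at most $mh+2\sum b_i+mm'=\Gamma-m$. But $\Gamma$ consecutive zeros of $U$ would give it $\Gamma-m+1$ distinct roots in $\ka$.
\end{proof}

The last lemma concerns the truncations of $\log(1-a/t)$,
\[
\ell_a=-\sum_{i=1}^{p-1}\frac{a^i}{i\,t^i}\in\ka(t)\qquad(a\in\ka).
\]
It is important later that each $M_b$ occurs only once in \eqref{E:M}.

\begin{lemma}\label{L:wr}
Let $\cA\subset\ka$ have $n$ elements, and let $a_0\in\cA$. Suppose that $Q$ and $R_a$ $(a\in\cA)$ lie in $\ka(t)$, are not all zero, and satisfy $\sum_aR_a=0$. Suppose that their finite poles lie in $\cA$, with order at most $M_b$ at $b$, where $M_b\ge0$. Let $\cB=\{a\ne a_0:R_a\ne0\}$ have at most $w$ elements. For $a\in\cB$, suppose that $R_a$ has at most $n_a$ distinct finite poles, of total order at most $P_a$, and that $\deg R_a\le B_a$, where $0\le B_a\le B$. If
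\begin{equation}\label{E:M}
M\ge\sum_{b\in\cA}M_b+wn+\sum_{a\in\cB}(P_a+B_a+wn_a)
\end{equation}
and $M+B<p$, then $F=Q+\sum_aR_a\ell_a$ has degree at least $-M$.
\end{lemma}

\begin{proof}
If $\cB$ is empty, then $F=Q\ne0$ and the claim is clear. Otherwise choose $a_1,\dots,a_v\in\cB$ so that the functions $S_i=R_{a_i}$ form a basis for the $\ka$-span of the $R_a$. Write $R_a=\sum_ic_{a,i}S_i$, and put
\[
L_i=\sum_{a\in\cB}c_{a,i}(\ell_a-\ell_{a_0}),\qquad
\omega_i=\sum_{a\in\cB}c_{a,i}\Bigl(\frac1{t-a}-\frac1{t-a_0}\Bigr).
\]
Then $F=Q+\sum_iS_iL_i$ and $L_i'=\omega_i+O(t^{-p})$. Define
\begin{equation}\label{E:y}
y_0=Q,\qquad y_{l+1}=y_l'+\sum_i\omega_iS_i^{(l)}.
\end{equation}
By induction, the finite poles of $y_l$ lie in $\cA$ and have order at most $M_b+l$ at $b$, and
\begin{equation}\label{E:y2}
y_l=F^{(l)}-\sum_iL_iS_i^{(l)}+O(t^{B-p}).
\end{equation}
Let $W$ be the determinant with rows $(S_i,S_i',\dots,S_i^{(v)})$, $1\le i\le v$, and $(y_0,\dots,y_v)$.

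We claim that $W\ne0$. Over a common denominator, the $S_i$ have numerators of degree at most $M+B<p$. The span of these numerators has a basis whose degrees are distinct modulo $p$, so the Wronskian of $S_1,\dots,S_v$ is non-zero. If $W=0$, there are therefore $u_i\in\ka(t)$ with $y_l=\sum_iu_iS_i^{(l)}$ for $0\le l\le v$. By \eqref{E:y}, $\sum_i(u_i'+\omega_i)S_i^{(l)}=0$ for $l<v$, and so $u_i'=-\omega_i$. This is impossible, since $\omega_i$ has residue 1 at $a_i$ and a derivative has residue 0.

Counting row by row, the finite poles of $W$ have total order at most
\[
\sum_b(M_b+w)+\sum_{a\in\cB}(P_a+wn_a).
\]
By \eqref{E:y2} and row operations, $\deg W\le\sum_{a\in\cB}B_a+\max(\deg F,B-p)$. Hence $\max(\deg F,B-p)\ge-M$. Since $B-p<-M$, the lemma follows.
\end{proof}

\section{Overview of the argument, and clusters}

From now on, $d,e,r,p$ satisfy the hypothesis of Theorem \ref{MT}(1), and $\{f_1,\dots,f_r\}$ is an honest set of quadratic forms. Extend the $p$-adic absolute value to $\cc$, and let $\ka$ be the residue field. Put
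\[
\de=d+e,\qquad\text{so that}\quad0<|\de|<1.
\]

Here is the idea. We have $f_j^d=f_j^\de f_j^{-e}$. Modulo $p$, the factor $f_j^\de$ is constant to order $p$ at any point where it does not vanish. A relation among the $f_j^d$ should therefore give a combination of the $f_j^{-e}$ with a zero of order $p$. Such a combination has at most $2re<p$ poles, so it must vanish. If the roots of the $f_j$ are all distinct modulo $p$, this is a contradiction. In general the roots collide, and the combination may well vanish modulo $p$. We must then magnify each collision and keep the next term in $f_j^\de=1+\de\log f_j+\cdots$. The rest of this section sets this up using only rational functions.

A {\it rational form} will mean a homogeneous rational function of degree $-2e$ in two variables, or zero. A non-zero rational form has $2e$ more poles than zeros on $\pp^1$. Given linear coordinates $(x,y)$, we put $t=x/y$ and identify $H(x,y)$ with $H(t,1)$. Poles at infinity are always those of the form, so the pole order there is $2e+\deg H(t,1)$.

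The Gauss norm of a polynomial in $t$ is the largest absolute value of a coefficient. It extends multiplicatively to a norm $\|\cdot\|$ on $\cc(t)$. If $\|H\|\le1$, then $H$ has a reduction $\overline H\in\ka(t)$. The {\it residue discs} $D_a\subset\pp^1(\cc)$, for $a\in\ka\cup\{\infty\}$, are the fibres of reduction. A {\it disc} is a set which is a residue disc in some coordinates. For $H\ne0$, let $\pi_D(H)$ be the number of poles of $H$ in $D$ minus the number of zeros, with multiplicity. We use three standard facts.
\begin{itemize}
\item If $\|H\|=1$, then the pole order of $\overline H$ at $a$ is $\pi_{D_a}(H)$. In particular, if $\|H\|\le1$ and $H$ has no pole in $D_a$, then $\overline H$ has no pole at $a$.
\item Two coordinate systems with a common residue disc differ by a scalar times a matrix which is invertible over the valuation ring. They have the same residue discs, equal norms on functions, and proportional norms on rational forms.
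\item A disc containing $0$ but not $\infty$ has the shape $\{|t|<\rho\}$.
\end{itemize}

\begin{definition}
Let $M\ge0$, and take coordinates in which $D$ is a residue disc $D_a$. A pair $(H_1,H_2)$ of rational forms has {\it depth at most $M$ on $D$} if $\pi_D(H_i)\le M$ whenever $H_i\ne0$ and $\|H_i\|=\max(\|H_1\|,\|H_2\|)$.
\end{definition}

This property does not depend on the coordinates, and is unchanged when the pair is scaled. If it holds and $\|H_1\|,\|H_2\|\le1$, then both reductions have pole order at most $M$ at $a$. The next lemma passes from a closed disc to a larger open one.

\begin{lemma}\label{L:up}
Let $D=\{|t|<\rho\}$ be a disc with $\rho>1$. Suppose that $H_1,H_2$ have no poles in $1<|t|<\rho$, that $\|H_1\|,\|H_2\|\le1$, and that some $\overline H_i$ has degree at least $-M$. Then $(H_1,H_2)$ has depth at most $M$ on $D$.
\end{lemma}

\begin{proof}
For $H_i\ne0$, $\log\|H_i(ct)\|$ is a piecewise linear function of $\log|c|$. Its right slope is the number of zeros minus the number of poles of $H_i$ in $|t|\le|c|$. So it is convex on $[0,\log\rho]$, and so is the maximum over $i$. The right slope of the maximum at $0$ is $\max_i\deg\overline H_i\ge-M$. Its left slope at $\log\rho$ is therefore at least $-M$. This left slope is the least value of $-\pi_D(H_i)$ among those $i$ which attain the maximum there.
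\end{proof}

Let $\al_j,\al_j'\in\pp^1(\cc)$ be the roots of $f_j$. Fix a point $z_\infty$ which is not a root, and let $Z$ consist of $z_\infty$ and all the roots. A {\it cluster} is a non-empty proper subset $X$ of $Z$ of the shape $Z\cap D$ for a disc $D$. Its complement $X'=Z\setminus X$ is also a cluster. In each cluster $X$ choose a point $z_X$, taking $z_X=z_\infty$ whenever $z_\infty\in X$.

If $|X|\ge2$, choose a coordinate $t_X$ with its zero at $z_X$, its pole at $z_{X'}$, and $\max_X|t_X|=1$. Every disc $D$ with $Z\cap D=X$ then has the shape $\{|t_X|<\rho\}$ with $\rho>1$. The residue discs of $t_X$ divide $Z$ into non-empty {\it parts}
\[
Y_a=Z\cap D_a\quad(a\in\cA\subset\ka),\qquad Y_\infty=Z\cap D_\infty=X'.
\]
Here $|\cA|\ge2$, and the $Y_a$ with $a\in\cA$ are smaller clusters whose union is $X$.

Let $T(z)=\sum_{i=0}^{p-1}\binom\de iz^i$. For $\al\in X$, define a rational function $A_{\al,X}$ by induction on $|X|$:
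\begin{equation}\label{E:A}
A_{\al,\{\al\}}=1,\qquad
A_{\al,X}=A_{\al,Y_a}\cdot T\Bigl(-\frac{t_X(z_{Y_a})}{t_X}\Bigr)\quad(\al\in Y_a,\ a\in\cA).
\end{equation}
Its poles lie in $X$. Our substitute for $f_j^d$ between $X$ and $X'$ is the rational form
\[
F_{j,X}=F_{j,X'}=f_j^{-e}A_{\al_j,*}A_{\al_j',*},
\]
where each $*$ is whichever of $X,X'$ contains the root in question. All poles of $F_{j,X}$ lie in $Z$.

Now fix $X$ with $|X|\ge2$ and use the coordinate $t=t_X$. Say that $j$ has {\it type} $\{b,c\}$ if $\al_j\in Y_b$ and $\al_j'\in Y_c$. Here $b,c\in\cA\cup\{\infty\}$ may be equal. For such $j$, put
\[
\psi_j=f_j^{-e}A_{\al_j,Y_b}A_{\al_j',Y_c}.
\]
The poles of $\psi_j$ lie in $Y_b\cup Y_c$.

\begin{lemma}\label{L:move}
For $a,b\in\cA\cup\{\infty\}$ there are rational functions $\La_{b,a}$, with $\|\La_{b,a}\|\le1$ and no pole in $D_a$, such that
\[
F_{j,Y_a}=\psi_j(1+\de\La_{b,a})(1+\de\La_{c,a})
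\]
for every $j$ of type $\{b,c\}$. Moreover $\La_{a,a}=0$, and $\overline\La_{b,\infty}=\ell_b$ for $b\in\cA$.
\end{lemma}

\begin{proof}
For $1\le i<p$, the number $\de^{-1}\binom\de i$ is $p$-integral and reduces to $(-1)^{i-1}/i$. For $a=\infty$, the lemma now follows from \eqref{E:A}.

Let $a\in\cA$. The coordinate $t^*=1/(t-t(z_{Y_a}))$ has the same residue discs as $t$. The cluster $Y_a'$ is $Z\cap\{|t^*|\le1\}$, and it meets at least two of these discs. Since $t_{Y_a'}$ has the same pole as $t^*$, it follows that $t_{Y_a'}=ut^*+v$ with $|u|=1$ and $|v|\le1$. So $Y_a'$ determines the same parts and the same norm on functions as $X$ does. Apply \eqref{E:A} to $Y_a'$, and note that the factors $T(\cdot)$ have no pole except at $z_{Y_a'}\notin D_a$.
\end{proof}

Let $n_j(X)\in\{0,1,2\}$ be the number of roots of $f_j$ in $X$, with multiplicity. For $\la\in\cc^r$ put
\[
G_X(\la)=\sum_j\la_jF_{j,X},\qquad \dot G_X(\la)=\de\sum_jn_j(X)\la_jF_{j,X}.
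\]
One may think of $\dot G_X$ as the coefficient of the logarithm in the annulus separating $X$ from $X'$. We shall bound the depth of the pair $(G_X,\dot G_X)$ for every $\la$.

\section{Finishing the proof}

We begin with forms which have one root on each side of a cluster.

\begin{theorem}\label{T:cross}
Let $X=Z\cap D$ be a cluster. Suppose $\la$ is supported on a set $S$ of $s\ge1$ indices, each with $n_j(X)=1$, and put $G=G_X(\la)$. If $H$ is any rational form without poles in $D$, then $(G+H,\de G)$ has depth at most $e+\be(s)$ on $D$.
\end{theorem}

\begin{proof}
By considering $e\ge r^{\phi-1}$ and $e\le r^{\phi-1}$ separately, we see that
\begin{equation}\label{E:mu}
\mu:=\max(re,r^2e^{-1/\phi})\ge r^\phi.
\end{equation}
In particular, $e+2\be(r)<p$.

We use induction on $s$, and for fixed $s$ on $|X|$. If $|X|=1$, each member of the pair has at most $e$ poles in $D$, so the claim holds. Suppose $|X|\ge2$ and take $t=t_X$. For $a\in\cA$, let $S_a$ consist of the indices in $S$ of type $\{a,\infty\}$, and put
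\[
s_a=|S_a|,\qquad b_a=\lfloor\be(s_a)\rfloor,\qquad G_a=\sum_{j\in S_a}\la_j\psi_j,\qquad R=H+\sum_aG_a.
\]
We ignore those $a$ with $s_a=0$, since $R$ has no pole in the corresponding discs. If $R$ and all $G_a$ vanish, there is nothing to prove. Otherwise scale so that the largest of $\|R\|$ and the $\|\de G_a\|$ is 1, and put $g_a=\overline{\de G_a}$.

The only possible finite pole of $g_a$ is $a$. Since $\overline{\de R}=0$, the sum $\sum g_a=-\overline{\de H}$ has no finite pole. So each $g_a$ is a polynomial. Lemma \ref{L:move} gives
\[
\overline{G+H}=\overline R+\sum_ag_a\ell_a,\qquad\overline{\de G}=\sum_ag_a.
\]
By Lemma \ref{L:up}, it is enough to show that one of these has degree at least $-e-\be(s)$. We may therefore assume that $\sum g_a=0$.

Apply the inductive hypothesis to $Y_a$ and $S_a$, with $R-G_a$ in place of $H$. The resulting pair is
\[
\bigl(R+\de G_a\La_{\infty,a},\ \de G_a(1+\de\La_{\infty,a})\bigr).
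\]
Both norms are at most 1, and $g_a\overline\La_{\infty,a}$ has no pole at $a$. Hence
\begin{equation}\label{E:poleR}
\overline R\text{ has pole order at most }e+b_a\text{ at }a.
\end{equation}

Choose $a_0$ with $s_{a_0}$ maximal. Suppose first that, for every $a\ne a_0$, we have $g_a=0$ and $\overline R$ has no pole at $a$. Then $g_{a_0}=0$ too. So $\overline{G+H}=\overline R\ne0$, and \eqref{E:poleR} finishes the proof. We assume from now on that this is not the case. In particular, every $s_a$ is less than $s$.

We claim that both $g_a$ and the principal part of $\overline R$ at $a$ are linear combinations of
\begin{equation}\label{E:band}
(t-a)^{l-e},\qquad|l|\le b_a.
\end{equation}
This is clear if $G_a=0$. Otherwise let $g$ be the reduction of a scalar multiple of $G_a$ of norm 1. Its poles lie in $\{a,\infty\}$. Apply the inductive hypothesis, with $S_a$ and $H=0$, to both $Y_a$ and $X'$. By Lemma \ref{L:move}, each of these two poles has order at most $e+b_a$. Thus $g$, and with it $g_a$, is a combination of the powers \eqref{E:band}. If $b_a\ge e$, the claim for $\overline R$ follows from \eqref{E:poleR}. If $b_a<e$, then $g$ involves only negative powers, so it has a pole at $a$. Since $R-G_a$ has no pole in $D_a$, this forces $\|G_a\|\le\|R\|\le1$. The principal part of $\overline R$ at $a$ is then $\overline G_a$, which is a multiple of $g$. The claim is proved.

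Now expand at infinity in powers of $\tau=t-a_0$. For $a\ne a_0$, put $\ga=a-a_0$. Up to $O(\tau^{-p})$, the function $\ell_a-\ell_{a_0}$ is the truncation of $\log(1-\ga/\tau)$. Let $|k|<p$, $1\le n<p$ and $0\le n+k<p$. The coefficient of $\tau^{-n}$ in $(t-a)^k$ for $k<0$, and in $(t-a)^k(\ell_a-\ell_{a_0})$ for $k\ge0$, is
\[
\epsilon_k\,\ga^{n+k}\frac{(n-1)!}{(n+k)!},\qquad
\epsilon_k=\begin{cases}1/(-k-1)!&\text{if }k<0,\\(-1)^{k+1}k!&\text{if }k\ge0.\end{cases}
\]
(For $k\ge0$, differentiate $(\tau-\ga)^k\log(1-\ga/\tau)$ a total of $k+1$ times in characteristic zero, and then reduce.) We apply this to
\[
\overline{G+H}=\overline R+\sum_{a\ne a_0}g_a(\ell_a-\ell_{a_0}),
\]
with $n=\nu+e$ and $b_{a_0}<\nu\le\be(s)$. The polynomial part of $\overline R$ and its principal part at $a_0$ contribute nothing. By \eqref{E:band}, the coefficient of $\tau^{-\nu-e}$ is $(\nu+e-1)!\,U(\nu)$. Here $U$ is as in Lemma \ref{L:gap}, with one term for each $a\ne a_0$, and its coefficients are not all zero.

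Put $u=s-s_{a_0}$ and $h=\lfloor100u^{\phi-1}\rfloor$. In Lemma \ref{L:gap} we have $1\le m\le u$. If $b_a>h$, then $10^5s_a^\phi>100u^{\phi-1}$, and so $s_a>u^{2-\phi}/100$. Hence $m'\le100u^{\phi-1}$. By Lemma \ref{L:conv},
\[
b_{a_0}+\Gamma\le\be(s_{a_0})+2\sum_{a\ne a_0}\be(s_a)+201u^\phi\le\be(s).
\]
The $\Gamma$ integers following $b_{a_0}$ lie in the range of Lemma \ref{L:gap}, because $h\le\Gamma$ and $2\be(s)<p$. So $U(\nu)\ne0$ for one of them, and $\deg\overline{G+H}\ge-e-\be(s)$.
\end{proof}

\begin{corollary}\label{C:cross}
If $G\ne0$ in Theorem \ref{T:cross}, then $|\pi_D(G)-e|\le\be(s)$.
\end{corollary}

\begin{proof}
Taking $H=0$ gives $\pi_D(G)\le e+\be(s)$. Enlarge the complement of $D$ to a disc $D'$, so slightly that $D\cap D'$ contains no point of $Z$ and no zero of $G$. Then $Z\cap D'=X'$, so $\pi_{D'}(G)\le e+\be(s)$ as well. Finally, $\pi_D(G)+\pi_{D'}(G)=2e$.
\end{proof}

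We turn to arbitrary $\la$. Let $q(X)$ be the number of $j$ with $n_j(X)=2$, and let $m(X)=\sum_jn_j(X)$. Put $w=2r(10^5/e)^{1/\phi}$ and
\[
M(X)=(e+w)\bigl(3(|X|-1)+2q(X)\bigr)+2e|X|+2\be(m(X)).
\]
We have $|X|\le2r$, $q(X)\le r$, $m(X)\le2r$ and $w\le2500re^{-1/\phi}$. So by \eqref{E:mu},
\begin{equation}\label{E:size}
M(X)+\be(r)\le12re+8rw+3\be(2r)<10^6\mu\le p.
\end{equation}
When $|X|\ge2$, we write $G_{ab}=G_{ba}$ for the sum of $\la_j\psi_j$ over the indices $j$ of type $\{a,b\}$.

\begin{theorem}\label{T:all}
Let $X=Z\cap D$ be a cluster and let $\la\in\cc^r$.

(i) The pair $(G_X(\la),\dot G_X(\la))$ has depth at most $M(X)$ on $D$.

(ii) If $|X|\ge2$ and $G_X(\la)=\dot G_X(\la)=0$, then every $G_{ab}$ is zero.
\end{theorem}

\begin{proof}
We use induction on $|X|$. If $|X|=1$, each member of the pair has at most $2e$ poles in $D$. Suppose $|X|\ge2$, take $t=t_X$, and assume, as we may, that the $G_{ab}$ are not all zero. Let $R$ be their sum. Scale so that the largest of $\|R\|$ and the $\|\de G_{ab}\|$ is 1, and put $g_{ab}=\overline{\de G_{ab}}$. The poles of $g_{ab}$ lie in $\{a,b\}$. For $a\in\cA$ put
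\[
g_a^*=\sum_{b\ne a}g_{ab},\qquad R_a=2g_{aa}+g_a^*,
\]
where $b=\infty$ is included in the sum. The sum of $g_{ab}$ over all types is $\overline{\de R}=0$, so
\begin{equation}\label{E:nopole}
g_{aa}+g_a^*\text{ has no pole at }a.
\end{equation}
By Lemma \ref{L:move},
\begin{equation}\label{E:red}
\overline{G_X(\la)}=\overline R+\sum_{a\in\cA}R_a\ell_a,\qquad
\overline{\dot G_X(\la)}=\sum_{a\in\cA}R_a.
\end{equation}
We shall show that one of these has degree at least $-M(X)$. This gives (ii) at once, and (i) by Lemma \ref{L:up}.

\smallskip
{\it Step 1: $\overline R$ and the $R_a$ are not all zero.}
Suppose every $R_a$ vanishes. If $a,b\in\cA$ are distinct, then $g_{ab}$ is the only summand of $R_a$ which can have a pole at $b$. So it has no pole at $b$, and by symmetry none at $a$. A form of degree $-2e$ without poles is zero, so $g_{ab}=0$. Now $2g_{aa}+g_{a\infty}=0$, and \eqref{E:nopole} shows that $g_{aa}$ has no pole. Thus $g_{aa}=g_{a\infty}=0$, and finally $g_{\infty\infty}=0$. Our scaling then gives $\overline R\ne0$.

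\smallskip
{\it Step 2: at $a\in\cA$, the pole orders of $\overline R$ and of every $R_b$ are at most $M(Y_a)$.}
Apply the inductive hypothesis to $Y_a$ and the vector which equals $\de\la$ on one type $\{b,c\}$ and is zero elsewhere. By Lemma \ref{L:move}, the pair reduces to $(g_{bc},0)$. So each $g_{bc}$ has pole order at most $M(Y_a)$ at $a$. Next apply the hypothesis to $Y_a$ and $\la$ itself. Both members of the pair have norm at most 1, and the first reduces to
\[
\overline R+\sum_{\{b,c\}}g_{bc}\bigl(\overline\La_{b,a}+\overline\La_{c,a}\bigr).
\]
The bound for $\overline R$ follows.

\smallskip
{\it Step 3: at most $w$ of the $R_a$ are non-zero.}
Let $s_{ab}$ be the number of indices of type $\{a,b\}$, and let $k_a=\sum_{b\ne a}s_{ab}$ be the number of $j$ with $n_j(Y_a)=1$. By Lemma \ref{L:move}, $g_a^*$ is the reduction of the sum of $\de\la_jF_{j,Y_a}$ over these $k_a$ indices. By Corollary \ref{C:cross}, either $g_a^*=0$, or its pole order at $a$ is within $\be(k_a)$ of $e$.

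Suppose that $\be(k_a)<e$. If $g_a^*\ne0$, its pole order at $a$ lies strictly between $0$ and $2e$. If $g_{aa}\ne0$, its pole order at $a$ is at least $2e$, since it has no other pole. By \eqref{E:nopole}, both must vanish, and so $R_a=0$. Thus $R_a\ne0$ implies $k_a\ge(e/10^5)^{1/\phi}$. Since $\sum k_a\le2r$, the assertion follows.

\smallskip
{\it Step 4: the count.}
Choose $a_0\in\cA$ with $m(Y_{a_0})$ maximal. Let $n=|\cA|$, and let $q=q(X)-\sum_{a\in\cA}q(Y_a)$. This is the number of indices whose type consists of two distinct elements of $\cA$. Since $k_a\le m(Y_a)$, Lemma \ref{L:conv} gives
\begin{equation}\label{E:room}
M(X)-\sum_{a\in\cA}M(Y_a)\ge(e+w)\bigl(3(n-1)+2q\bigr)+2\sum_{a\in\cA\setminus\{a_0\}}\be(k_a).
\end{equation}
If $\sum R_a\ne0$, then by Step 2 its degree is at least $-\sum M(Y_a)\ge-M(X)$, and we are done.

If $\sum R_a=0$, we use Lemma \ref{L:wr} with $Q=\overline R$, $M_b=M(Y_b)$ and $B=\be(r)$. By \eqref{E:nopole}, $R_a$ has the same principal part at $a$ as $-g_a^*$, so its pole order there is at most $e+\be(k_a)$. At $b\ne a$, including $b=\infty$, its pole is that of $g_{ab}$. This pole is absent if $s_{ab}=0$, and has order at most $e+\be(s_{ab})$ otherwise, by Corollary \ref{C:cross} applied to $Y_b$. We may therefore take
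\begin{gather*}
n_a=1+\bigl|\{b\in\cA\setminus\{a\}:s_{ab}>0\}\bigr|,\qquad B_a=\be(s_{a\infty}),\\
P_a=en_a+\be(k_a)+\sum_{b\in\cA\setminus\{a\}}\be(s_{ab}).
\end{gather*}
Then $P_a+B_a\le en_a+2\be(k_a)$ and $\sum_{a\ne a_0}n_a\le n-1+2q$. Also $n\le2(n-1)$. So \eqref{E:room} implies \eqref{E:M} with $M=M(X)$. Steps 1--3 and \eqref{E:size} supply the other hypotheses of Lemma \ref{L:wr}. The first function in \eqref{E:red} thus has degree at least $-M(X)$.
\end{proof}

Honesty has not yet been used. It enters here.

\begin{corollary}\label{C:nonzero}
If $\la\ne0$ and $n_j(X)$ is constant on the support of $\la$, then $G_X(\la)\ne0$.
\end{corollary}

\begin{proof}
Take a counterexample whose support $S$ is as small as possible. Clearly $|S|\ge2$. By honesty, and because $G_X=G_{X'}$, we may assume that the forms $f_j$, $j\in S$, do not all have the same multiset of roots in $X$. Subject to this, take $|X|$ minimal. Since $n_j(X)$ is constant on $S$, we have $|X|\ge2$, and $\dot G_X(\la)$ is a multiple of $G_X(\la)=0$.

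By Theorem \ref{T:all}(ii), every $G_{ab}$ vanishes. By Lemma \ref{L:move}, the restriction $\la'$ of $\la$ to any one type then satisfies $G_Y(\la')=0$ for every part $Y$. The minimality of $S$ shows that all its indices have the same type. So $n_j(Y_a)$ is constant on $S$ and $G_{Y_a}(\la)=0$, for each $a\in\cA$. For some $a\in\cA$, the forms do not all have the same roots in $Y_a$. This contradicts the minimality of $|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(1)]
Choose coordinates in which $z_\infty=\infty$, and scale the forms so that $f_j=(t-\al_j)(t-\al_j')$. Suppose that $\sum\la_jf_j^d=0$ with $\la\ne0$. Let $X=Z\setminus\{\infty\}$.

For every cluster $Y\subseteq X$ with $|Y|\ge2$, we have $z_{Y'}=\infty$, so $t_Y$ is a multiple of $t-z_Y$. The factor in \eqref{E:A} belonging to a part $Y_a\subset Y$ is therefore
\[
T\Bigl(\frac{z_Y-z_{Y_a}}{t-z_Y}\Bigr)=\Bigl(\frac{t-z_{Y_a}}{t-z_Y}\Bigr)^\de+O(t^{-p}).
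\]
The product of these factors telescopes:
\[
A_{\al,X}=\Bigl(\frac{t-\al}{t-z_X}\Bigr)^\de+O(t^{-p}).
\]
Since $\de-e=d$, it follows that
\[
G_X(\la)=(t-z_X)^{-2\de}\sum_j\la_jf_j^d+O(t^{-2e-p})=O(t^{-2e-p}).
\]
By Corollary \ref{C:nonzero}, $G=G_X(\la)$ is not zero. Let $D=\{|t|<\rho\}$ contain $X$ and all the finite zeros of $G$. Then $\pi_D(G)=-\deg G>p$. But $\dot G_X(\la)=2\de G$ has smaller norm than $G$, so Theorem \ref{T:all}(i) and \eqref{E:size} give $\pi_D(G)\le M(X)<p$. This contradiction shows that the $f_j^d$ are linearly independent.
\end{proof}

\section{Final remarks}

\subsection{Sources of the method}

Several ingredients are classical. Treating $p$-th powers as constants is familiar from Stepanov's method. The principle that a truncated logarithm modulo $p$ behaves like a transcendental function in low degree appears in Heath-Brown's work on Heilbronn's sum \cite{HB}. Lemmas \ref{L:gap} and \ref{L:wr} are variants of the usual Casoratian and Wronskian counts. Lemma \ref{L:up} is the standard convexity of Gauss norms, as used in the theory of $p$-adic differential equations \cite{Ke}. The word ``cluster'' is borrowed from \cite{DDMM}. Charging the cost of each split to its smaller parts is the heavy-path argument from the analysis of algorithms.

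\subsection{Representations as sums of powers of quadratic forms}

The Main Theorem shows that short representations are unique, in any number of variables.

\begin{corollary}
Suppose $d$ satisfies the inequality in Theorem \ref{MT}(3), and $2m\le10^{-7}d^{1/\phi}$. Let $q_1,\dots,q_m$ be non-zero, pairwise non-proportional complex quadratic forms in $n\ge2$ variables. Then $\sum q_i^d$ has no other representation as a sum of at most $m$ non-zero $d$-th powers of quadratic forms, apart from reorderings of the summands.
\end{corollary}

\begin{proof}
After proportional terms are collected, a second representation gives a non-trivial dependence among the $d$-th powers of at most $2m$ pairwise non-proportional quadratic forms. Their restrictions to a general two-dimensional subspace form an honest set. Hence $\Phi_2(d)\le2m$, a contradiction.
\end{proof}

\subsection{Open questions}

Can the exceptional set be removed? By Theorem \ref{MT}(2), it is finite if gaps between primes near $x$ are $o(x^{2-\phi})$, as Cram\'er's conjecture predicts. Any bound $O(x^\theta)$ with $\theta<1/2$ for these gaps would improve the exponent in \eqref{E:sal} for all large $d$. Such a bound is not known, even on the Riemann hypothesis.

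Does the same phenomenon hold for $k\ge3$? Our proof does not show this. Theorem \ref{T:cross} relies on a symmetry special to quadratics: a form with one root in $X$ also has one root in $X'$.

Finally, is $\Phi_2(d)$ linear in $d$? The exponent $\phi$ comes from balancing $h$ against $m'$ in Lemma \ref{L:gap}. Even if $\be$ could be taken linear, the terms $re$ and $rw$ in \eqref{E:size} would limit the present argument to $d^{2/3}$. Reznick's conjecture that $\Phi_2(d)=d/2+O(1)$ remains open.

\begin{thebibliography}{99}

\bibitem{BP} D. Bazzanella and A. Perelli, {\it The exceptional set for the number of primes in short intervals}, J. Number Theory {\bf 80} (2000), 109--124.

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, {\it Arithmetic of hyperelliptic curves over local fields}, Math. Ann. {\bf 385} (2023), 1213--1322.

\bibitem{GT} A. Gafni and T. Tao, {\it On the number of exceptional intervals to the prime number theorem in short intervals}, arXiv:2505.24017.

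\bibitem{GK} I. Garc\'ia-Marco and P. Koiran, {\it Lower bounds by Birkhoff interpolation}, arXiv:1507.02015.

\bibitem{GH} G. G. Gundersen and W. K. Hayman, {\it The strength of Cartan's version of Nevanlinna theory}, Bull. London Math. Soc. {\bf 36} (2004), 433--454.

\bibitem{HB} D. R. Heath-Brown, {\it An estimate for Heilbronn's exponential sum}, in Analytic Number Theory, Vol. 2, Progr. Math. 139, Birkh\"auser, 1996, 451--463.

\bibitem{KKPS} N. Kayal, P. Koiran, T. Pecatte and C. Saha, {\it Lower bounds for sums of powers of low degree univariates}, in Automata, Languages, and Programming (ICALP 2015), Springer, 2015.

\bibitem{Ke} K. S. Kedlaya, {\it $p$-adic Differential Equations}, Cambridge University Press, 2010.

\bibitem{Ma} O. Marmon, {\it Sums and differences of four $k$-th powers}, arXiv:0912.1527.

\bibitem{NS} D. J. Newman and M. Slater, {\it Waring's problem for the ring of polynomials}, J. Number Theory {\bf 11} (1979), 477--487.

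\bibitem{Re} B. Reznick, {\it Linearly dependent powers of binary quadratic forms}, Pacific J. Math. {\bf 303} (2019), 729--755.

\bibitem{Sa} P. Salberger, {\it Counting rational points on projective varieties}, Proc. London Math. Soc. {\bf 126} (2023), 1092--1133.

\end{thebibliography}

\end{document}
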